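\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{titled}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{titled}
\newtheorem{pg}[thm]{}

\begin{document}

\title{Big indecomposable modules from irreducible submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a local Noetherian ring of depth at least two, every non-zero finitely
generated module of positive depth without free summands is the quotient of an
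indecomposable module by a submodule of finite length. We give an elementary
proof of this fact and deduce the theorem of Crabbe and Striuli on
indecomposable modules of large rank.
\end{abstract}

\maketitle

\section{Introduction}

The indecomposable modules over a local ring can seldom be listed, but one can
still ask how large their ranks can be. Over Dedekind-like rings, the
classification of Klingler and Levy \cite{KL} shows that the rank at each
minimal prime is at most two. Over a local ring of positive dimension that is
not a homomorphic image of a Dedekind-like ring, Hassler, Karr, Klingler and
Wiegand \cite{HKKW} construct indecomposable modules that are free of any
prescribed rank at the minimal primes.

For rings of depth at least two, Crabbe and Striuli \cite{CS} obtain big
indecomposable modules that are free on the whole punctured spectrum. The
purpose of this note is to give a short proof of their theorem.

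\begin{thm}\label{intro}
Let $R$ be a local Noetherian ring with $\depth R\geq 2$, and let $r$ be an
integer. There is an exact sequence of finitely generated $R$-modules
\[
0\to T\to X\to M\to 0
\]
such that $X$ is indecomposable, $T$ has finite length, $\depth M>0$, and both
$X$ and $M$ are free on the punctured spectrum, of constant rank at least $r$.
When $R$ is Cohen-Macaulay and not regular, one can take $M$ to be maximal
Cohen-Macaulay.
\end{thm}

The words ``and not regular'' do not appear in Theorem 1.1 of the arXiv version
of \cite{CS}, but they are necessary: the last assertion is false over every
regular ring as soon as $r\geq 2$; see (\ref{regular}). The first assertion
holds for regular rings as well.

We prove more, namely that $M$ can be prescribed. By Theorem \ref{main}, every
non-zero module of positive depth without free summands occurs as the
right-hand term of such a sequence, with $X$ indecomposable and $T$ of finite
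length. The construction has one step. Write $M=F/K$ with $F$ a minimal free
cover, choose an irreducible submodule $Q\subseteq\m K$ of finite colength in
$K$, and set $X=F/Q$. Indecomposability then follows from Nakayama's Lemma. The
proof in \cite{CS} relies on the degree of a Hilbert polynomial for $\Ext$, on
radicals of endomorphism rings, on descent from the completion, and on
Hartshorne's Connectedness Theorem. None of these is used here.

Several ideas come from earlier work. The existence of $Q$ belongs to
Hochster's theory of modules with small cofinite irreducibles \cite{Ho}; we
claim no novelty for it, and we prove the case we need directly in Lemma
\ref{irreducible}. Using an indecomposable submodule of finite length to
control decompositions of $X$ is the idea behind the criterion of Hassler and
Wiegand \cite[Theorem 2.3]{HW}, and building $M$ from syzygies of the residue
field follows \cite{CS}. Besides \cite{CS}, the closest precedent for Theorem
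\ref{main} that we know is due to Nishida \cite[Theorem (2.1)]{Ni}. He realizes
direct sums of copies of a module $C$ as quotients of indecomposable modules by
submodules of finite length, provided that $C$ has positive depth, has
indecomposable completion, and satisfies a condition on its minimal free
resolution. Low syzygies of modules of finite length are another known source
of indecomposable modules, see \cite[Section 3]{Ta}, but their depth is too
small to give the last assertion of Theorem \ref{intro}.

\section{Preliminaries}

Throughout, $(R,\m,\kk)$ is a local Noetherian ring. Apart from the injective
hull of $\kk$, every module is finitely generated. We write $N^{(r)}$ for the
direct sum of $r$ copies of $N$, and $H^0_\m(N)$ for the largest submodule of
$N$ of finite length. A module is \emph{without free summands} if it does not
map onto $R$. We use the following textbook facts.

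\begin{pg}[Depth]\label{depth}
If $0\to K\to F\to M\to 0$ is exact, then
\[
\depth K\geq\min\{\depth F,\ \depth M+1\};
\]
see \cite[Proposition 1.2.9]{BH}. If $\pd M$ is finite and $M\neq0$, then
$\pd M+\depth M=\depth R$; see \cite[Theorem 1.3.3]{BH}. The ring $R$ is
regular if and only if $\pd\kk$ is finite; see \cite[Theorem 2.2.7]{BH}.
\end{pg}

\begin{pg}[The injective hull]\label{hull}
Let $E\supseteq\kk$ be the injective hull of $\kk$. Each element of $E$ is
killed by a power of $\m$, and each non-zero submodule of $E$ contains $\kk$;
see \cite[Section 3.2]{BH}. Hence a non-zero finitely generated submodule of
$E$ has finite length and is indecomposable.
\end{pg}

The first lemma is a case of the quasi-regularity of regular sequences
\cite[Section 1.1]{BH}. We include the proof for completeness.

\begin{lem}\label{monomials}
Let $x,y$ be a regular sequence on a module $K$. If $w_0,\dots,w_n\in K$
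satisfy $\sum_{i=0}^n x^iy^{n-i}w_i=0$, then every $w_i$ lies in $(x,y)K$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. If $n>0$, then $y^nw_0\in xK$, so $w_0=xw$ for some
$w\in K$. Cancelling $x$ gives
\[
y^{n-1}(yw+w_1)+xy^{n-2}w_2+\dots+x^{n-1}w_n=0.
\]
By induction, $yw+w_1,w_2,\dots,w_n$ lie in $(x,y)K$, and the claim follows.
\end{proof}

\begin{lem}\label{irreducible}
Let $K$ be a non-zero module with $\depth K\geq 2$. There is a submodule
$Q\subseteq\m K$ such that $K/Q$ is indecomposable of finite length.
\end{lem}

\begin{proof}
Let $x,y\in\m$ be a regular sequence on $K$. Let
$\lambda_0,\dots,\lambda_n\colon K\to\kk$ be the coordinate functions for a
basis of $K/\m K$, so that $\bigcap_i\ker\lambda_i=\m K$. By Lemma
\ref{monomials}, the rule
\[
\sum_{i=0}^n x^iy^{n-i}w_i\ \longmapsto\ \sum_{i=0}^n\lambda_i(w_i)
\]
is a well-defined homomorphism $(x,y)^nK\to\kk\subseteq E$. Since $E$ is
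injective, it extends to a homomorphism $\varphi\colon K\to E$, and
\[
x^iy^{n-i}\varphi(w)=\lambda_i(w)
\qquad\text{for all $w\in K$ and $0\leq i\leq n$.}
\]
Therefore $Q=\ker\varphi$ is contained in $\bigcap_i\ker\lambda_i=\m K$. The
module $K/Q$ is non-zero and embeds in $E$, so (\ref{hull}) applies.
\end{proof}

\section{Main Results}

We first construct the indecomposable module for a given $M$, and then choose
$M$ so as to obtain Theorem \ref{intro}.

\begin{thm}\label{main}
Assume $\depth R\geq 2$. Let $M$ be a non-zero module of positive depth without
free summands. There is an exact sequence
\[
0\to T\to X\to M\to 0
\]
with $T$ of finite length and $X$ indecomposable.
\end{thm}

\begin{proof}
Write $M=F/K$ with $F$ free and $K\subseteq\m F$. Then $K\neq0$ because $M$ is
not free, and $\depth K\geq2$ by (\ref{depth}). Choose $Q\subseteq\m K$ as in
Lemma \ref{irreducible}, and set
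\[
X=F/Q,\qquad T=K/Q.
\]
Since $T$ has finite length and $X/T=M$ has positive depth, $T=H^0_\m(X)$.

Suppose that $X=X_1\oplus X_2$. Then $T=H^0_\m(X_1)\oplus H^0_\m(X_2)$. As $T$
is indecomposable, we may assume that $T\subseteq X_1$. Thus
$M\cong X_1/T\oplus X_2$, and to prove that $X_2=0$ it suffices to show that
$X_2$ is free.

Let $\pi\colon F\to X$ be the quotient map. It induces an isomorphism
$F/\m F\cong X/\m X$, so lifts of minimal generating sets of $X_1$ and $X_2$
together form a basis of $F$. This gives $F=F_1\oplus F_2$ with $F_i$ free and
$\pi(F_i)=X_i$. Let $p\colon F\to F_2$ be the projection, and set
$Q_2=Q\cap F_2$. For $w\in K$, the element $\pi(p(w))$ is the $X_2$-component
of $\pi(w)\in T\subseteq X_1$, so it is zero. Hence $p(K)\subseteq Q_2$, and
\[
Q_2=p(Q_2)\subseteq p(\m K)\subseteq\m Q_2.
\]
By Nakayama's Lemma $Q_2=0$, and so $X_2\cong F_2$ is free.
\end{proof}

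\begin{proof}[Proof of Theorem \ref{intro}]
We may assume $r\geq1$. Take $s=1$ for the first assertion and $s=\dim R$ for
the second. In both cases, by (\ref{depth}),
\[
1\leq s\leq\depth R\qquad\text{and}\qquad s<\pd\kk.
\]
Let $\Omega$ be the $s$th syzygy in a minimal free resolution of $\kk$. It is
not free, and $\depth\Omega\geq s$ by (\ref{depth}). At a prime $\p\neq\m$ the
resolution becomes split exact. So $\Omega_\p$ is free, and its rank, an
alternating sum of Betti numbers of $\kk$, does not depend on $\p$.

Write $\Omega\cong N\oplus R^{(a)}$ with $a$ as large as possible. Then $N$ is a
non-zero module without free summands, it has depth at least $s$, and it is
free of constant rank on the punctured spectrum. This rank is positive, since a
non-zero module of positive depth does not have finite length.

Set $M=N^{(r)}$. Every homomorphism $N\to R$ has image in $\m$, so the same
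holds for $M$; that is, $M$ is without free summands. Theorem \ref{main} gives
an exact sequence $0\to T\to X\to M\to0$ with $T$ of finite length and $X$
indecomposable. For $\p\neq\m$, the module $X_\p\cong M_\p$ is free of constant
rank at least $r$. Finally $\depth M\geq s$, so $M$ has positive depth, and it
is maximal Cohen-Macaulay when $s=\dim R$.
\end{proof}

For $s=1$ the syzygy $\Omega=\m$ has rank one, so $a=0$ and $M=\m^{(r)}$. Thus
every positive integer occurs as the exact rank in the first assertion of
Theorem \ref{intro}.

\begin{pg}[Regular rings]\label{regular}
Let $R$ be regular of dimension $d\geq2$. A maximal Cohen-Macaulay module $M$
is free by (\ref{depth}), so any exact sequence $0\to T\to X\to M\to0$ splits,
and $X$ decomposes if $M$ has rank at least two. The last assertion of Theorem
\ref{intro} therefore fails over $R$ for every $r\geq2$, while for $r\leq1$ it
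holds trivially with $X=M=R$. The proof above applies with $s=d-1$ and gives
$\depth M=d-1$, which is the best possible for $r\geq 2$.
\end{pg}

\end{document}
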